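\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Rem}[Prop]{Remark}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{EX}{Example}
\newenvironment{Ex}{\begin{EX}\normalfont}{\end{EX}}

\newcommand{\PROOF}{\noindent\textsc{Proof:} }
\newcommand{\END}{\hfill$\square$\medskip}
\newcommand{\ENDCLAIM}{\hfill$\lozenge$\medskip}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title{Linear Orders: Self-embeddings and Polish Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We answer a question of Bardyla and Elliott by showing that the monoid
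$\End(\N,<)$ has no finest, and not even a maximal, Polish semigroup topology.
More generally, there is no finest Polish semigroup topology on the
self-embedding monoid of a countable linear order with an interval of type
$\omega$ or $\omega^*$. This covers all countably infinite scattered orders.
\end{abstract}

\section{Introduction}

The endomorphisms of a countable structure form a monoid with a natural
topology, the topology of pointwise convergence. This topology is Polish,
i.e.\ separable and completely metrisable, and it is a semigroup topology,
i.e.\ composition is jointly continuous. One way to measure how much the
abstract monoid knows about it is to look at all Polish semigroup topologies
on the monoid. In many cases there is only one, for example on the monoid of
all maps $\N\to\N$ \cite{EJMMMP}, on the endomorphism monoid of the random
graph \cite{EJMPP} and on $\End(\Q,\leq)$ \cite{PS}. On the monoid of
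injections $\N\to\N$ there are infinitely many, but one of them contains all
the others \cite{EJMMMP}.

Bardyla and Elliott \cite{BE} have studied the endomorphism monoids of the
ordered natural numbers and integers. For the monoid $\End(\N,<)$ of strictly
increasing maps, they find continuum many Polish semigroup topologies and show
that no second countable semigroup topology is maximal. They ask whether there
is a finest \emph{Polish} semigroup topology (\cite{BE}, Question~6.3). We
show that there is none, neither for $\N$ nor for any other countable linear
order with an interval of type $\omega$ or $\omega^*$. In fact, we construct
continuum many Polish semigroup topologies such that a second countable
topology can contain only countably many of them.

The construction gives the $n$th element of such an interval the weight
$n^{-\alpha}$ and makes the total weight of the elements omitted by an
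embedding a continuous function. It is modelled on the well-known Polish group
topologies on summable ideals of subsets of $\N$ (see \cite{So}). The omitted
weight is not additive under composition, so the main point is to show that
composition remains continuous.

\section{Topologies}

\subsection{Refinements of Polish topologies}

We write $\Emb(\mf M)$ for the monoid of self-embeddings of a countable
structure $\mf M$, and $\mc P$ for its topology of pointwise convergence. As
$\Emb(\mf M)$ is closed in $M^M$, the topology $\mc P$ is Polish. For a linear
order $L$, the self-embeddings are the strictly increasing maps, thus
$\Emb(L)=\End(L,<)$.

\medskip\noindent
\textbf{Notations and conventions:}
Maps act from the left, and $gf$ stands for $g\circ f$. An \emph{interval} is
any convex subset of a linear order, and $\omega^*$ is the reverse of the
order type $\omega$. ``Almost all'' means all but finitely many. The
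\emph{join} of a family of topologies is the topology generated by their
union. A join of semigroup topologies is a semigroup topology, because
continuity can be tested on a subbasis. The space $[0,\infty]$ carries its
usual compact topology, and a function $s\colon X\to[0,\infty]$ is \emph{lower
semicontinuous} if $\{x\mid s(x)>q\}$ is open for each real $q$.

We will use three standard ways to refine a Polish topology.

\begin{Lemma}\label{L-refine}
Let $\mc T$ be a Polish topology on a set $X$. Then the following topologies
are Polish, too:
\begin{itemize}
\item[\upshape(a)] the join of countably many Polish topologies containing
  $\mc T$;
\item[\upshape(b)] the topology generated by $\mc T$ and the classes of a
  partition of $X$ into countably many $G_\delta$ sets;
\item[\upshape(c)] the coarsest topology which contains $\mc T$ and makes
  countably many given lower semicontinuous functions $X\to[0,\infty]$
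  continuous.
\end{itemize}
\end{Lemma}

\PROOF
(a) is \cite{Ke}, Lemma~13.3. For the rest, recall that $G_\delta$ subspaces,
countable products and countable sums of Polish spaces are Polish (\cite{Ke},
Section~3). In (b), the new space is the topological sum of the classes.

For (c), it suffices by (a) to consider one function $s$. The new space is
homeomorphic to the graph of $s$ in $X\times[0,\infty]$. This graph is the
intersection of the closed set $\{(x,t)\mid s(x)\leq t\}$ with the sets
$\{(x,t)\mid t\leq q \text{ or } s(x)>q\}$ for $q\in\Q$. Each of the latter is
the union of a closed and an open set. Hence the graph is $G_\delta$.
\END

\subsection{Upper bounds}

The next two lemmas will show that certain families of topologies have no
second countable upper bound.

\begin{Lemma}\label{L-count}
Let $X$ be a set, and for $0<\alpha<1$ let $e_\alpha\in U_\alpha\subseteq X$
be such that $e_\alpha\notin U_\beta$ whenever $\beta<\alpha$. Then in any
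second countable topology on $X$, the set $U_\alpha$ is open for only
countably many $\alpha$.
\end{Lemma}

\PROOF
Fix a countable basis. If $U_\alpha$ is open, choose a basic open set
$V_\alpha$ with $e_\alpha\in V_\alpha\subseteq U_\alpha$. For two such indices
$\beta<\alpha$ we have $e_\alpha\in V_\alpha\setminus V_\beta$. Thus
$\alpha\mapsto V_\alpha$ is injective.
\END

\begin{Lemma}\label{L-sets}
Let $0<\alpha<1$.
\begin{itemize}
\item[\upshape(a)] If $D$ is a set of positive integers with
  $\sum_{n\in D}n^{-\alpha}<\infty$, then $D$ has density zero, i.e.\
  $|D\cap[1,m]|/m\to0$.
\item[\upshape(b)] There is a set $D_\alpha$ of positive integers such that
  $\sum_{n\in D_\alpha}n^{-\alpha}<\infty$, but
  $\sum_{n\in D_\alpha}n^{-\beta}=\infty$ for all $0<\beta<\alpha$.
\end{itemize}
\end{Lemma}

\PROOF
(a) For every $N$ we have
$$\frac{|D\cap[1,m]|}{m}\;\leq\;\frac Nm+\sum_{n\in D,\;n>N}\frac1n,$$
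and the last sum tends to $0$ with $N$ because $1/n\leq n^{-\alpha}$.

(b) Let $D_\alpha$ consist of the numbers
$n_k=\lceil(k\log^2k)^{1/\alpha}\rceil$ for $k\geq3$. They are pairwise
distinct, and
$$n_k^{-\alpha}\leq (k\log^2k)^{-1},\qquad
  n_k^{-\beta}\geq\tfrac12\,(k\log^2k)^{-\beta/\alpha}.$$
The first bound is summable, and the second is not, as $\beta/\alpha<1$.
\END

We keep the sets $D_\alpha$ fixed for the rest of the paper.

\section{Self-embeddings}

Throughout this section, $L$ is a countable linear order. We refine the
topology $\mc P$ on $\Emb(L)$ in two steps. The first one records where an
embedding sends the intervals of type $\omega$, the second one how much of
them it omits. For $L=\N$, the first step changes nothing.

\subsection{Rays}

Suppose that two intervals of type $\omega$ have an element $x$ in common.
Then both contain the same elements above $x$, namely its iterated successors,
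and only finitely many elements below $x$. Hence one is a final segment of the
other. It follows that having a common element is an equivalence relation on
the intervals of type $\omega$, and that equivalent intervals differ by a
finite set. We choose one interval out of each class and call the chosen
intervals \emph{rays}. The rays are pairwise disjoint, so there are only
countably many.

\begin{Def}
Let $f\in\Emb(L)$ and let $R,S$ be rays. We write $f_*(R)=S$ if $f(x)\in S$
for almost all $x\in R$. If there is no such ray $S$, then $f_*(R)$ is
undefined.
\end{Def}

\begin{Lemma}\label{L-star}
For $f,g\in\Emb(L)$, the partial maps $(gf)_*$ and $g_*f_*$ are equal.
\end{Lemma}

\PROOF
If $f_*(R)=S$ and $g_*(S)=T$, then $(gf)_*(R)=T$ because $f$ is injective.

Conversely, let $(gf)_*(R)=T$, say $gf(x)\in T$ for all $x\geq x_0$ in $R$.
For these $x$, the interval $[gf(x_0),gf(x)]$ is finite, hence so is
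$[f(x_0),f(x)]$. The union $I$ of the latter intervals is an interval of type
$\omega$, and thus differs from some ray $S$ by a finite set. Then $f_*(R)=S$.
As $T$ is convex, $g$ maps $I$ into $T$, whence $g_*(S)=T$.
\END

Let $\mc T_0$ be the topology generated by $\mc P$ and, for all rays $R$ and
$S$, the sets
$$A_{R,S}=\{f\mid f_*(R)=S\}\quad\text{and}\quad
  B_R=\{f\mid f_*(R)\text{ is undefined}\}.$$

\begin{Prop}\label{P-T0}
$\mc T_0$ is a Polish semigroup topology on $\Emb(L)$.
\end{Prop}

\PROOF
By the convexity of $S$, we have $f\in A_{R,S}$ if and only if some element of
$f(R)$ lies in $S$ and no element of $f(R)$ lies above all of $S$. In $\mc P$,
the first condition is open and the second is closed. Therefore $A_{R,S}$ is
both $G_\delta$ and $F_\sigma$, and $B_R$, the complement of
$\bigcup_S A_{R,S}$, is $G_\delta$. For fixed $R$, these sets partition
$\Emb(L)$. Thus $\mc T_0$ is Polish by Lemma~\ref{L-refine}\,(b) and (a).

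By Lemma~\ref{L-star}, the inverse images of $A_{R,T}$ and $B_R$ under
$(g,f)\mapsto gf$ are
$$\bigcup_S\,(A_{S,T}\times A_{R,S})\quad\text{and}\quad
  \big(\Emb(L)\times B_R\big)\cup\bigcup_S\,(B_S\times A_{R,S}).$$
Both are open, so composition is continuous.
\END

\subsection{Defects}

Fix $0<\alpha<1$. If $x$ lies in the ray $R$, let
$\ind(x)=|\{y\in R\mid y\leq x\}|$. The \emph{weight} of a subset $X$ of a ray
is
$$\mu_\alpha(X)=\sum_{x\in X}\ind(x)^{-\alpha}\;\in[0,\infty].$$

\begin{Def}
For $f\in\Emb(L)$ and a ray $R$, let $\Delta_R(f)=S\setminus f(R)$ if
$f_*(R)=S$, and $\Delta_R(f)=\emptyset$ if $f_*(R)$ is undefined. The
\emph{defect} of $f$ at $R$ is
$$\delta^\alpha_R(f)=\mu_\alpha(\Delta_R(f)).$$
Let $\mc T_\alpha$ be the coarsest topology which contains $\mc T_0$ and makes
all the functions $\delta_R^\alpha\colon\Emb(L)\to[0,\infty]$ continuous.
\end{Def}

In this subsection, we abbreviate $\mu_\alpha$ and $\delta^\alpha_R$ by $\mu$
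and $\delta_R$.

\begin{Lemma}\label{L-lsc}
For each ray $R$ and each $y\in L$, the set $\{f\mid y\in\Delta_R(f)\}$ is
clopen in $\mc T_0$. The function $\delta_R$ is lower semicontinuous for
$\mc T_0$.
\end{Lemma}

\PROOF
Only embeddings in $A_{R,S}$, where $S$ is a ray containing $y$, can belong to
the set in question, and $A_{R,S}$ is clopen. Given $f\in A_{R,S}$, choose
$x\in R$ with $f(x)>y$. If $f'\in A_{R,S}$ agrees with $f$ on the finitely
many elements of $R$ up to $x$, then $y\in f'(R)$ if and only if $y\in f(R)$.
This shows the first statement. It follows that $\delta_R$ is a sum of
non-negative continuous functions, hence lower semicontinuous.
\END

Next we compare the defect of a product with the defects of its factors. Part
(c) of the following lemma is the place where the slow decay of the weights is
needed.

\begin{Lemma}\label{L-comp}
Let $f,g\in\Emb(L)$ with $f_*(R)=S$ and $g_*(S)=T$.
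\begin{itemize}
\item[\upshape(a)] $\Delta_R(gf)$ is a cofinite subset of
  $\Delta_S(g)\cup g(\Delta_R(f))$.
\item[\upshape(b)] If $z_0,z\in S$ are such that $g(z_0)\in T$ and
  $\ind(z)\geq2\,\ind(z_0)$, then $g(z)\in T$ and
  $\ind(g(z))^{-\alpha}\leq2\,\ind(z)^{-\alpha}$.
\item[\upshape(c)] If $\delta_R(gf)$ is finite, then $\delta_S(g)$ and
  $\delta_R(f)$ are finite.
\end{itemize}
\end{Lemma}

\PROOF
(a) Let $y\in T\setminus gf(R)$. Either $y\notin g(S)$, or $y=g(z)$ with
$z\in S$, and then $z\notin f(R)$. This is the inclusion.

An element of $\Delta_S(g)\setminus\Delta_R(gf)$ has the form $gf(x)$ with
$x\in R$ and $f(x)\notin S$. As $g$ is injective, an element of
$g(\Delta_R(f))\setminus\Delta_R(gf)$ has the form $g(z)$ with $z\in S$ and
$g(z)\notin T$. There are only finitely many such $x$ and $z$.

\smallskip
(b) As $T$ is convex and $g_*(S)=T$, the interval $[z_0,z]$ is mapped into
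$T$. Hence $\ind(g(z))\geq\ind(z)-\ind(z_0)\geq\ind(z)/2$, and we conclude
with $2^\alpha\leq2$.

\smallskip
(c) By (a), almost all elements of $\Delta_S(g)$ lie in $\Delta_R(gf)$, so
$\delta_S(g)$ is finite. Let $z\in S$ be large, in particular $g(z)\in T$, and
let $m=\ind(g(z))$. Of the first $m$ elements of $T$, at most $\ind(z)$ lie in
$g(S)$. The others lie in $\Delta_S(g)$, and by Lemma~\ref{L-sets}\,(a) there
are at most $m/2$ of them. Thus $m\leq2\,\ind(z)$, which gives
$$\ind(z)^{-\alpha}\leq2\,\ind(g(z))^{-\alpha}
  \quad\text{for almost all }z\in S.$$
By (a) again, $g$ maps almost all elements of $\Delta_R(f)$ injectively into
$\Delta_R(gf)$, a set of finite weight. Therefore $\delta_R(f)$ is finite.
\END

\begin{Prop}\label{P-Talpha}
$\mc T_\alpha$ is a Polish semigroup topology on $\Emb(L)$.
\end{Prop}

\PROOF
The topology is Polish by Proposition~\ref{P-T0}, Lemma~\ref{L-lsc} and
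Lemma~\ref{L-refine}\,(c). In particular, continuity can be checked with
sequences. So let $f_k\to f$ and $g_k\to g$ in $\mc T_\alpha$, and let $R$ be
a ray. We know that $g_kf_k\to gf$ in $\mc T_0$, and have to show that
$\delta_R(g_kf_k)\to\delta_R(gf)$.

If $(gf)_*(R)$ is undefined, then so is $(g_kf_k)_*(R)$ for large $k$, and all
these defects are $0$. Otherwise, by Lemma~\ref{L-star}, there are rays
$S=f_*(R)$ and $T=g_*(S)$, and we may assume that $(f_k)_*(R)=S$ and
$(g_k)_*(S)=T$ for all $k$. Lower semicontinuity yields
$$\liminf_k\delta_R(g_kf_k)\geq\delta_R(gf).$$
This settles the case $\delta_R(gf)=\infty$. Assume from now on that
$\delta_R(gf)$ is finite. Then $\delta_R(f)$ and $\delta_S(g)$ are finite by
Lemma~\ref{L-comp}\,(c). Let $\varepsilon>0$.

\medskip\noindent
\textsc{Claim:} $\delta_R(g_kf_k)\leq\delta_R(gf)+3\varepsilon$ for large $k$.

\smallskip
Fix $z_0\in S$ with $g(z_0)\in T$. Choose a finite initial segment $S_0$ of
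$S$ with at least $2\,\ind(z_0)$ elements, and then a finite initial segment
$T_0$ of $T$ containing $g(S_0)\cap T$, such that
$$\mu(\Delta_R(f)\setminus S_0)<\varepsilon\quad\text{and}\quad
  \mu(\Delta_S(g)\setminus T_0)<\varepsilon.$$
For large $k$, the maps $g_k$ and $g$ agree on $S_0$, and by
Lemma~\ref{L-lsc} we have
\begin{align*}
\Delta_R(f_k)\cap S_0&=\Delta_R(f)\cap S_0,\\
\Delta_S(g_k)\cap T_0&=\Delta_S(g)\cap T_0,\\
\Delta_R(g_kf_k)\cap T_0&=\Delta_R(gf)\cap T_0.
\end{align*}
Since $\delta_R(f_k)$ and $\delta_S(g_k)$ converge to the finite values
$\delta_R(f)$ and $\delta_S(g)$, the first two equations imply that, for large
$k$,
$$\mu(\Delta_R(f_k)\setminus S_0)<\varepsilon\quad\text{and}\quad
  \mu(\Delta_S(g_k)\setminus T_0)<\varepsilon.$$

Take such a $k$ and let $y\in\Delta_R(g_kf_k)\setminus T_0$. According to
Lemma~\ref{L-comp}\,(a), either $y\in\Delta_S(g_k)\setminus T_0$, or
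$y=g_k(z)$ for some $z\in\Delta_R(f_k)$. In the second case $z\notin S_0$,
because $g_k(S_0)\cap T\subseteq T_0$. As $g_k(z_0)=g(z_0)\in T$, we can apply
Lemma~\ref{L-comp}\,(b) to $g_k$, so the weight of $y$ is at most twice the
weight of $z$. Summing up, we get
$$\mu(\Delta_R(g_kf_k)\setminus T_0)\;\leq\;
  \mu(\Delta_S(g_k)\setminus T_0)+2\,\mu(\Delta_R(f_k)\setminus S_0)
  \;<\;3\varepsilon.$$
By the third equation above, $\Delta_R(g_kf_k)\cap T_0$ has weight at most
$\delta_R(gf)$.
\ENDCLAIM

As $\varepsilon$ was arbitrary, $\delta_R(g_kf_k)\to\delta_R(gf)$ follows.
\END

\subsection{Finest and maximal topologies}

\begin{Thm}\label{Th-main}
Let $L$ be a countable linear order with an interval of type $\omega$ or
$\omega^*$. Then there are Polish semigroup topologies
$\mc T_\alpha\supseteq\mc P$ on $\Emb(L)$, for $0<\alpha<1$, such that every
second countable topology on $\Emb(L)$ contains $\mc T_\alpha$ for only
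countably many $\alpha$. In particular, $\Emb(L)$ has no finest Polish
semigroup topology.
\end{Thm}

\PROOF
Reversing the order changes neither the monoid nor $\mc P$, so we may assume
that $L$ has a ray $R$. Take the topologies of Proposition~\ref{P-Talpha}. The
set
$$U_\alpha=\{f\mid\delta_R^\alpha(f)<\infty\}$$
is open in $\mc T_\alpha$. Let $e_\alpha$ be the identity outside $R$, and on
$R$ the increasing bijection onto $\{x\in R\mid\ind(x)\notin D_\alpha\}$. This
set is infinite by Lemma~\ref{L-sets}\,(a), and $e_\alpha$ is an embedding
because $R$ is convex. Now
$$\delta_R^\beta(e_\alpha)=\sum_{n\in D_\alpha}n^{-\beta},$$
thus $e_\alpha\in U_\alpha$, and $e_\alpha\notin U_\beta$ for $\beta<\alpha$.
Lemma~\ref{L-count} gives the first statement. A finest Polish semigroup
topology would be second countable and contain every $\mc T_\alpha$.
\END

Recall that a linear order is \emph{scattered} if $\Q$ does not embed into it.

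\begin{Cor}\label{C-scattered}
If $L$ is countably infinite and scattered, then $\Emb(L)$ has no finest
Polish semigroup topology.
\end{Cor}

\PROOF
Call two elements equivalent if only finitely many elements lie between them.
The classes are intervals. If all of them were finite, then there would be
infinitely many, and no two of them would be adjacent. They would thus form a
dense order, and $\Q$ would embed into $L$. So some class is infinite. It has
the order type $\omega$, $\omega^*$ or $\omega^*+\omega$, and
Theorem~\ref{Th-main} applies.
\END

\begin{Cor}\label{C-refine}
Let $L$ be as in Theorem~\ref{Th-main}. Every Polish semigroup topology
$\mc T\supseteq\mc P$ on $\Emb(L)$ is properly contained in at least
$2^{\aleph_0}$ Polish semigroup topologies.
\end{Cor}

\PROOF
The join of $\mc T$ and $\mc T_\alpha$ is a Polish semigroup topology by
Lemma~\ref{L-refine}\,(a). By the theorem, only countably many $\alpha$ can
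produce the same join.
\END

For $L=\N$, the hypothesis $\mc T\supseteq\mc P$ always holds. This is known
from \cite{BE}; we include a short proof.

\begin{Lemma}\label{L-coarsest}
Every Hausdorff semigroup topology on $\End(\N,<)$ contains $\mc P$.
\end{Lemma}

\PROOF
Every $f$ in the monoid satisfies $f(n)\geq n$. Therefore it is sufficient to
show that $\{f\mid f(k)=m\}$ is open for $k\leq m$. Let $s$ be the embedding
with image $\{k\}\cup\{n\mid n>m\}$. Let $t(n)=2n$, and let $t'$ agree with
$t$ except for $t'(m)=2m+1$. Then
$$tfs\neq t'fs\iff m\in fs(\N)\iff f(k)=m,$$
and the condition on the left is open in any Hausdorff semigroup topology.
\END

Together with Corollary~\ref{C-refine}, this answers Question~6.3 of
\cite{BE}:

\begin{Cor}\label{C-N}
No Polish semigroup topology on $\End(\N,<)$ is maximal among the Polish
semigroup topologies. In particular, there is no finest one.
\end{Cor}

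\section{Examples}

Our proof of Theorem~\ref{Th-main} only uses that the sets $U_\alpha$ grow
with $\alpha$. The topologies themselves do not form a chain:

\begin{Ex}
On $\End(\N,<)$, the topologies $\mc T_\beta$ and $\mc T_\alpha$ are
incomparable whenever $0<\beta<\alpha<1$.

Take $\N$ itself as the only ray, so that $\mc T_0=\mc P$. For a co-infinite
set $D$ of positive integers, let $e_D$ be the embedding which omits exactly
the elements $x$ with $\ind(x)\in D$.

For $D=D_\alpha\cap[k,\infty)$ and $k\to\infty$, the embeddings $e_D$ converge
pointwise to the identity. Their $\alpha$-defects tend to $0$ and their
$\beta$-defects are infinite. Thus they converge to the identity in
$\mc T_\alpha$, but not in $\mc T_\beta$.

For $D=D_\alpha\cup\{2n\mid n\geq k\}$, which is co-infinite as $D_\alpha$ has
density zero, the embeddings $e_D$ converge pointwise to $e_{D_\alpha}$. They
have infinite defect for both parameters, whereas the limit has infinite
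$\beta$-defect and finite $\alpha$-defect. Thus they converge to
$e_{D_\alpha}$ in $\mc T_\beta$, but not in $\mc T_\alpha$.\END
\end{Ex}

The orders in Theorem~\ref{Th-main} are never $\aleph_0$-categorical, and the
self-embedding monoid of a countable set without structure does have a finest
Polish semigroup topology. Nevertheless, $\aleph_0$-categoricity does not
guarantee one:

\begin{Ex}
There is an $\aleph_0$-categorical structure $\mf M$ such that $\Emb(\mf M)$
has no finest Polish semigroup topology.

Consider finite sets together with a colouring $c_n$ of their $n$-element
subsets by natural numbers, for each $n\geq1$. They form an amalgamation
class. Let $(M,(c_n)_n)$ be its Fra\"\i ss\'e limit (see \cite{Ho},
Section~7.1). Let $\mf M$ be the structure on $M$ which has, for each $n$, the
$2n$-ary relation ``$\bar x$ and $\bar y$ enumerate $n$-element sets of the
same colour''. Permuting the colours of each $c_n$ results in an isomorphic
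Fra\"\i ss\'e limit. It follows that every isomorphism between finite
substructures of $\mf M$ extends to an automorphism. As only finitely many of
the relations are non-empty on a set of given finite size, $\mf M$ is
$\aleph_0$-categorical.

Each $f\in\Emb(\mf M)$ induces injections $f_n\colon\N\to\N$ with
$c_n(f(A))=f_n(c_n(A))$, and $(gf)_n=g_nf_n$. Every sequence $(j_n)_n$ of
injections occurs in this way, because $(M,(j_nc_n)_n)$ embeds into
$(M,(c_n)_n)$.

The sets $\{f\mid m\in f_n(\N)\}$ are open in $\mc P$. Making all of them
clopen, we obtain a topology $\mc S_0$, which is Polish by
Lemma~\ref{L-refine}. It is a semigroup topology, because
$m\notin g_nf_n(\N)$ holds if and only if $m\notin g_n(\N)$ or $m=g_n(m')$ for
some $m'\notin f_n(\N)$. For $0<\alpha<1$, the function
$$s_\alpha(f)=\sum_{n\geq1}n^{-\alpha}\cdot|\N\setminus f_n(\N)|$$
is lower semicontinuous for $\mc S_0$ and satisfies
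$s_\alpha(gf)=s_\alpha(g)+s_\alpha(f)$. Addition is continuous on
$[0,\infty]$. Hence making $s_\alpha$ continuous refines $\mc S_0$ to a Polish
semigroup topology, in which $U_\alpha=\{f\mid s_\alpha(f)<\infty\}$ is open.

Finally, choose $e_\alpha$ such that $(e_\alpha)_n$ omits exactly one colour
for $n\in D_\alpha$ and is bijective otherwise. By Lemma~\ref{L-count}, no
second countable topology contains all the $U_\alpha$.\END
\end{Ex}

\section{Concluding remarks}

We have shown that there is no finest Polish semigroup topology on the
following monoids:
\begin{itemize}
\item $\End(\N,<)$, where moreover each Polish semigroup topology has at least
  continuum many proper refinements of the same kind;
\item $\End(L,<)$ for every countable linear order $L$ with an interval of
  type $\omega$ or $\omega^*$, for instance the integers or any countably
  infinite ordinal;
\item the self-embedding monoid of a suitable $\aleph_0$-categorical
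  structure.
\end{itemize}

If a linear order has no interval of type $\omega$ or $\omega^*$, then there
are no rays in either direction, and our construction only returns the
topology of pointwise convergence. The most interesting case left open is the
order of the rational numbers. We do not know whether $\End(\Q,<)$ has a
finest Polish semigroup topology.

\end{document}
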